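\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Parametric Bing and Krasinkiewicz maps]
{Parametric Bing and Krasinkiewicz maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X\to Y$ be a perfect surjection of metric spaces, and let
$M$ be a complete $ANR$ such that maps from compacta into $M$ can be
approximated by Bing (resp., Krasinkiewicz) maps. Valov proved that a
generic map $X\to M$, in the source limitation topology, is then a Bing
(resp., Krasinkiewicz) map on every fiber of $f$. We give a short
self-contained proof. The approximation of $f$ by $PL$-maps and the
induction over skeleta are replaced by a Baire category argument for a
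$\sigma$-discrete family of compacta.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, spaces are metric but not necessarily separable, and maps
are continuous. The set $C(X,M)$ of maps $X\to M$ carries the source
limitation topology, which is recalled at the end of this section.

This note gives a short proof of the two main theorems of Valov
\cite{v}. A map $g$ defined on a compactum is a {\em Krasinkiewicz map}
\cite{ll} if each continuum on which $g$ is not constant contains a
component of some fiber of $g$. If such maps are dense in $C(K,M)$ for
every compactum $K$, then $M$ is a {\em Krasinkiewicz space}. Polyhedra
and manifolds are examples, see \cite{mv}.

\begin{thm}
Suppose $f\colon X\to Y$ is a perfect surjection of metric spaces and
the complete $ANR$ $M$ is a Krasinkiewicz space. Then the maps
$g\colon X\to M$ that are Krasinkiewicz on every fiber of $f$ form a
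dense $G_\delta$-subset of $C(X,M)$.
\end{thm}

A map defined on a compactum is a {\em Bing map} \cite{lev} if every
continuum lying in one of its fibers is indecomposable. If such maps are
dense in $C(K,M)$ for every compactum $K$, then $M$ is a {\em free
space} \cite{kr}. The interval \cite{lev} and manifolds of positive
dimension \cite{kr} are free.

\begin{thm}
Suppose $f\colon X\to Y$ is a perfect surjection of metric spaces and
the complete $ANR$ $M$ is a free space. Then the maps $g\colon X\to M$
that are Bing on every fiber of $f$ form a dense $G_\delta$-subset of
$C(X,M)$.
\end{thm}

The difficulty in both theorems is density. Matsuhashi and Valov
\cite{mv} derived Theorem 1.1 from selection theorems, under dimensional
restrictions on $Y$. The general proof in \cite{v} starts from a
relative approximation lemma over a cube, passes to perfect $PL$-maps by
induction over skeleta with controlled homotopies, and reaches arbitrary
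$f$ through two results of Banakh and Valov \cite{bv}, the main one
being their approximation of perfect maps by perfect $PL$-maps. Later
Valov \cite{v2} found a short argument that factors the map to be
approximated through a single compactum. It gives density in the uniform
topology, for compact $M$ and for bounded maps into $\mathbb R^n$, and
so does not yield Theorems 1.1 and 1.2.

As in \cite{v2}, we map $X$ into a product with $M$ as a factor and
perturb the projection onto $M$. The new point is that a
$\sigma$-discrete family of compacta serves as well as a single
compactum (Lemma 2.3), and that one extra coordinate, a partition of
unity on $Y$, sends every fiber of $f$ into a member of such a family
(Proposition 2.5). None of the three stages of \cite{v} is needed.
Sorting points by the set of functions of a partition of unity that are
positive at them is a classical device, familiar from Milnor's
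construction of countable trivializing covers for bundles. Combining
restrictions to countably many closed sets with the Baire property is
also known, see \cite{tv}. Lemmas 2.1, 2.2, 3.1 and 3.2 and the ideas of
their proofs come from \cite{mv} and \cite{v}, and Lemma 2.4 is
standard. We prove all of them, so that only textbook facts are quoted.

Let $\rho$ be the metric of $M$ and $\e\in C(X,(0,1])$. Two maps
$g,h\colon X\to M$ are {\em $\e$-close} if $\rho(g(x),h(x))<\e(x)$ for
all $x\in X$. The sets $B_\rho(g,\e)$ of maps $\e$-close to $g$ form a
base at $g$ for the source limitation topology. This topology is
independent of the choice of $\rho$ \cite{nk}, and it makes $C(X,M)$ a
Baire space when $M$ is complete \cite{mu}. By Tietze's theorem, the
restriction $C(X,M)\to C(A,M)$ is continuous for each closed
$A\subset X$.

\section{Parametric Krasinkiewicz maps}

Here we prove Theorem 1.1, so $(M,\rho)$ is a complete $ANR$ and a
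Krasinkiewicz space. Embed $M$ isometrically in a Banach space $E$. Then
$M$ is closed in $E$, and there is a retraction $r\colon W\to M$ of an
open set $W\subset E$. It has the following property.

\begin{itemize}
\item[(R)] For any space $X$, $g\in C(X,M)$ and $\e\in C(X,(0,1])$ there
is $\delta\in C(X,(0,1])$ such that, whenever $u\colon X\to E$ is
$\delta$-close to $g$, we have $u(X)\subset W$ and
$r\circ u\in B_\rho(g,\e)$.
\end{itemize}

Indeed, $\{(x,w)\in X\times W:\rho(r(w),g(x))<\e(x)\}$ is an open
neighborhood of the graph of $g$ in $X\times E$. Let $\delta(x)$ be the
distance, in the sum metric, from $(x,g(x))$ to the complement of this
set, truncated at $1$.

Other metrics are denoted by $d$, and $B(L,t)=\{x:d(x,L)<t\}$.
Convergence of continua refers to the Hausdorff metric. Recall that the
subcontinua of a compactum form a compact space. We need two more facts.

\begin{itemize}
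\item[(C1)] If continua $A_k,L_k$ converge to continua $A,L$ and
$A\subset B(L,t)$, then $A_k\subset B(L_k,t)$ for large $k$. This holds
because $\max_{a\in A}d(a,L)$ is continuous in $(A,L)$.
\item[(C2)] (Boundary bumping, \cite[Chapter V]{na}.) If $A$ is a proper
subcontinuum of a continuum $L$ and $U\supset A$ is open in $L$, then
there is a continuum $A'$ with $A\subsetneq A'\subset U$.
\end{itemize}

For a map $g\colon F\to M$ on a compactum, let $C(x,g)$ be the component
of $x$ in $g^{-1}(g(x))$. Call $g$ {\em $n$-Krasinkiewicz} if every
continuum $L\subset F$ with $\diam g(L)\geq 1/n$ has a point $x$ with
$C(x,g)\subset B(L,1/n)$. For a perfect surjection $f\colon X\to Y$, let
$\mathcal K_f(n)$ consist of the maps $X\to M$ that are
$n$-Krasinkiewicz on every fiber of $f$.

\begin{lem}
Let $F$ and $K$ be compacta.
\begin{itemize}
\item[(a)] If $\alpha\colon F\to K$ has fibers of diameter $<1/n$ and
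$\varphi\colon K\to M$ is Krasinkiewicz, then $\varphi\circ\alpha$ is
$n$-Krasinkiewicz.
\item[(b)] A map $g\colon F\to M$ is Krasinkiewicz if and only if it is
$n$-Krasinkiewicz for all $n\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $\varphi\circ\alpha$ is not constant on a continuum $L$, then
$\alpha(L)$ contains $C(\alpha(x),\varphi)$ for some $x\in L$. Hence
$\alpha$ maps $C(x,\varphi\circ\alpha)$ into $\alpha(L)$, which gives
$C(x,\varphi\circ\alpha)\subset B(L,1/n)$.

(b) Necessity is (a) with $\alpha$ the identity. For sufficiency, let
$g$ be non-constant on a continuum $L$, and put
$$U_n=\{x\in F:C(x,g)\subset B(L,1/n)\}.$$
If $x_k\to x$, then a subsequence of the continua $C(x_k,g)$ converges
to a subcontinuum of $C(x,g)$. So $U_n$ is open by (C1).

We choose continua $L=L_0\supset L_1\supset\cdots$, with $g$
non-constant on each and $L_n\subset U_n$ for $n\geq1$. Given $L_{n-1}$,
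take $m\geq n$ with $\diam g(L_{n-1})\geq1/m$. Since $g$ is
$m$-Krasinkiewicz, there is $x\in L_{n-1}\cap U_n$. Then
$A=C(x,g|L_{n-1})$ is a proper subcontinuum of $L_{n-1}$, and
$A\subset C(x,g)\subset U_n$. By (C2) there is a continuum $L_n$ with
$A\subsetneq L_n\subset L_{n-1}\cap U_n$. By the maximality of $A$, the
map $g$ is not constant on $L_n$. Now any $x\in\bigcap_nL_n$ satisfies
$C(x,g)\subset L$.
\end{proof}

\begin{lem}
For every perfect surjection $f\colon X\to Y$, the sets
$\mathcal K_f(n)$ are open in $C(X,M)$.
\end{lem}

\begin{proof}
Fix $g\in\mathcal K_f(n)$. Call $(y,h)\in Y\times C(X,M)$ {\em bad} if
$h|f^{-1}(y)$ is not $n$-Krasinkiewicz. Let $\rho_y(g,h)$ be the maximum
of $\rho(g(x),h(x))$ over $x\in f^{-1}(y)$, and set
$$\eta(y)=\inf\big(\{1\}\cup
\{d(y,y')+\rho_{y'}(g,h):(y',h)\text{ is bad}\}\big).$$
The function $\eta$ is $1$-Lipschitz, and $(y,h)$ is not bad when
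$\rho_y(g,h)<\eta(y)$. So it suffices to show that $\eta>0$, for then
$B_\rho(g,\eta\circ f)\subset\mathcal K_f(n)$.

Suppose $\eta(y)=0$, and take bad pairs $(y_k,h_k)$ with $y_k\to y$ and
$\rho_{y_k}(g,h_k)\to0$. The set $f^{-1}(\{y,y_1,y_2,\dots\})$ is
compact, so:

\begin{itemize}
\item[$(*)$] Any continua $A_k\subset f^{-1}(y_k)$ converge, after
passing to a subsequence, to a continuum $A\subset f^{-1}(y)$, and then
$\diam h_k(A_k)\to\diam g(A)$.
\end{itemize}

Let the continuum $L_k$ witness that $(y_k,h_k)$ is bad. By $(*)$ we may
assume $L_k\to L\subset f^{-1}(y)$, where $\diam g(L)\geq1/n$. Choose
$x\in L$ with $C(x,g|f^{-1}(y))\subset B(L,1/n)$, and $x_k\in L_k$ with
$x_k\to x$. By $(*)$ again, we may assume that the continua
$A_k=C(x_k,h_k|f^{-1}(y_k))$ converge to a continuum
$A\subset f^{-1}(y)$ on which $g$ is constant. As $x\in A$, we have
$A\subset B(L,1/n)$. By (C1), $A_k\subset B(L_k,1/n)$ for large $k$,
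contrary to the choice of $L_k$.
\end{proof}

We turn to density. Recall that a family of sets is {\em discrete} if
each point has a neighborhood meeting at most one member, and
{\em $\sigma$-discrete} if it is a countable union of discrete families.

\begin{lem}
Given a $\sigma$-discrete family of compacta in a space $Z$, the maps
that are Krasinkiewicz on each of its members are dense in $C(Z,M)$.
\end{lem}

\begin{proof}
Let $\{Z_s\}_{s\in S}$ be a discrete family of non-empty compacta, and
let $G$ be the set of maps that are Krasinkiewicz on every $Z_s$. By the
Baire property, it is enough to prove that $G$ is a dense
$G_\delta$-set.

The set $A=\bigcup_sZ_s$ is closed in $Z$, and the map $p$ from $A$ onto
the discrete space $S$ with fibers $Z_s$ is perfect. By Lemma 2.1(b),
$G$ is the preimage of $\bigcap_n\mathcal K_p(n)$ under the restriction
$C(Z,M)\to C(A,M)$. So $G$ is a $G_\delta$-set by Lemma 2.2.

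Given $g\in C(Z,M)$ and $\e\in C(Z,(0,1])$, take $\delta$ from (R). On
each compactum $Z_s$ choose a Krasinkiewicz map into $M$ that is
$\delta$-close to $g|Z_s$. Together these form a map on $A$, which
extends to a map $u\colon Z\to E$ by Dugundji's theorem \cite{du}. Let
$\theta\colon Z\to[0,1]$ be a map equal to $1$ on $A$ and to $0$ on the
closed set $\{z:\|u(z)-g(z)\|\geq\delta(z)\}$. Then
$\theta u+(1-\theta)g$ is $\delta$-close to $g$ and agrees with $u$ on
$A$. Its composition with $r$ lies in $G\cap B_\rho(g,\e)$.
\end{proof}

Call a map $X\to P$ {\em locally compact} if each point of $X$ has a
neighborhood whose image lies in a compact subset of $P$. For example, a
locally finite partition of unity $\{\lambda_i\}_{i\in I}$ on $X$ defines
a locally compact map $\lambda=(\lambda_i)\colon X\to\ell_\infty(I)$,
since locally $\lambda$ takes values in a finite-dimensional cube.

\begin{lem}
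For every space $X$, the locally compact maps are dense in $C(X,M)$.
\end{lem}

\begin{proof}
Given $g$ and $\e$, take $\delta$ from (R). Let $\{\lambda_a\}_{a\in M}$
be a locally finite partition of unity on $X$ with $\lambda_a$ vanishing
outside the open set $\{x:\|a-g(x)\|<\delta(x)\}$. The map
$u(x)=\sum_a\lambda_a(x)a$ is $\delta$-close to $g$, so
$r\circ u\in B_\rho(g,\e)$. Near each point, $u$ takes values in
$W\cap E_0$ for some finite-dimensional subspace $E_0\subset E$. Since
$W\cap E_0$ is a locally compact space, $r\circ u$ is a locally compact
map.
\end{proof}

By Lemma 2.1(b), the set in Theorem 1.1 is $\bigcap_n\mathcal K_f(n)$.
In view of Lemma 2.2 and the Baire property, the next proposition
finishes the proof of that theorem.

\begin{pro}
For every perfect surjection $f\colon X\to Y$, the sets
$\mathcal K_f(n)$ are dense in $C(X,M)$.
\end{pro}

\begin{proof}
By Lemma 2.4, it suffices to show that $\mathcal K_f(n)$ meets
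$B_\rho(g,\e)$ when $g$ is locally compact. Let
$\lambda\colon X\to\ell_\infty(I)$ be a locally finite partition of unity
whose supports have diameter $<1/n$. Each fiber of $\lambda$ lies in one
of these supports. The map
$$\beta=(g,\e,\lambda)\colon X\to P=M\times(0,1]\times\ell_\infty(I)$$
is locally compact, because its three coordinates are.

Since $f$ is closed and has compact fibers, each point of $Y$ has a
neighborhood $V$ such that $\beta(f^{-1}(V))$ lies in a compact subset
of $P$. Hence there are a locally finite partition of unity
$\mu\colon Y\to\ell_\infty(J)$ and compacta $P_j\subset P$, $j\in J$,
such that $\beta(f^{-1}(y))\subset P_j$ whenever $\mu_j(y)>0$. Put
$$\alpha=(\beta,\mu\circ f)\colon X\to Z=P\times\ell_\infty(J).$$
For a non-empty finite set $s\subset J$ and an integer $k\geq1$, define
the compacta
\begin{align*}
T_{s,k}&=\{v\in\ell_\infty(J):1/k\leq v_j\leq1\text{ for }j\in s,\
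v_j=0\text{ for }j\notin s\},\\
Z_{s,k}&=\Big(\bigcup_{j\in s}P_j\Big)\times T_{s,k}\subset Z.
\end{align*}
If $s\neq s'$, then $T_{s,k}$ and $T_{s',k}$ are at distance at least
$1/k$. So the family $\{Z_{s,k}\}_s$ is discrete for each $k$. Moreover,
every $\alpha(f^{-1}(y))$ lies in some $Z_{s,k}$: take
$s=\{j:\mu_j(y)>0\}$ and $k$ with $1/k\leq\min_{j\in s}\mu_j(y)$.

Let $\pi\colon Z\to M$ and $\tau\colon Z\to(0,1]$ be the projections.
Lemma 2.3 gives a map $\varphi\in B_\rho(\pi,\tau)$ that is
Krasinkiewicz on every $Z_{s,k}$. Since $\pi\circ\alpha=g$ and
$\tau\circ\alpha=\e$, the map $h=\varphi\circ\alpha$ belongs to
$B_\rho(g,\e)$. The fibers of $\alpha$ lie in fibers of $\lambda$, so
they have diameter $<1/n$. Applying Lemma 2.1(a) to the maps
$\alpha|f^{-1}(y)\colon f^{-1}(y)\to Z_{s,k}$, we get
$h\in\mathcal K_f(n)$.
\end{proof}

\section{Parametric Bing maps}

To prove Theorem 1.2, let $(M,\rho)$ now be a complete $ANR$ and a free
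space. Only Lemmas 2.1 and 2.2 need new proofs.

A continuum is decomposable exactly when it is the union of two
intersecting continua neither of which contains the other. So a map
$g\colon F\to M$ on a compactum is Bing if and only if any two
intersecting continua $A,A'$ in a fiber of $g$ satisfy $A\subset A'$ or
$A'\subset A$. Call $g$ {\em $n$-Bing} if any two such continua satisfy
$A\subset B(A',1/n)$ or $A'\subset B(A,1/n)$. For a perfect surjection
$f\colon X\to Y$, let $\mathcal B_f(n)$ consist of the maps $X\to M$
that are $n$-Bing on every fiber of $f$.

\begin{lem}
Let $F$ and $K$ be compacta.
\begin{itemize}
\item[(a)] If $\alpha\colon F\to K$ has fibers of diameter $<1/n$ and
$\varphi\colon K\to M$ is Bing, then $\varphi\circ\alpha$ is $n$-Bing.
\item[(b)] A map $g\colon F\to M$ is Bing if and only if it is $n$-Bing
for all $n\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $A,A'$ are intersecting continua in a fiber of
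$\varphi\circ\alpha$, then $\alpha(A),\alpha(A')$ are intersecting
continua in a fiber of $\varphi$. So, say, $\alpha(A)\subset\alpha(A')$,
and then $A\subset B(A',1/n)$.

(b) Necessity is clear. Conversely, for intersecting continua $A,A'$ in
a fiber of $g$, one of the inclusions $A\subset B(A',1/n)$ and
$A'\subset B(A,1/n)$ holds for infinitely many $n$. Hence $A\subset A'$
or $A'\subset A$.
\end{proof}

\begin{lem}
For every perfect surjection $f\colon X\to Y$, the sets
$\mathcal B_f(n)$ are open in $C(X,M)$.
\end{lem}

\begin{proof}
Fix $g\in\mathcal B_f(n)$, call $(y,h)$ bad if $h|f^{-1}(y)$ is not
$n$-Bing, and define $\eta$ as in Lemma 2.2. Again it suffices to show
that $\eta>0$. If $\eta(y)=0$, there are bad pairs $(y_k,h_k)$ for which
$(*)$ holds. Let the continua $A_k,A'_k$ witness that $(y_k,h_k)$ is
bad. By $(*)$ we may assume that they converge to continua
$A,A'\subset f^{-1}(y)$, on each of which $g$ is constant. The limits
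intersect because $A_k$ and $A_k'$ do. So, say, $A\subset B(A',1/n)$. By
(C1), $A_k\subset B(A'_k,1/n)$ for large $k$, a contradiction.
\end{proof}

\begin{pro}
For every perfect surjection $f\colon X\to Y$, the sets
$\mathcal B_f(n)$ are dense in $C(X,M)$.
\end{pro}

\begin{proof}
Property (R) and Lemma 2.4 hold for every complete $ANR$. The proof of
Lemma 2.3 uses Krasinkiewicz maps only through their density on compacta
and through Lemmas 2.1(b) and 2.2. Since $M$ is free, Lemmas 3.1(b) and
3.2 therefore give Lemma 2.3 for Bing maps.

For a locally compact $g$ and any $\e$, construct $\alpha$, $Z_{s,k}$,
$\pi$ and $\tau$ as in Proposition 2.5. Choose
$\varphi\in B_\rho(\pi,\tau)$ that is Bing on every $Z_{s,k}$. Then
$\varphi\circ\alpha\in B_\rho(g,\e)$, and
$\varphi\circ\alpha\in\mathcal B_f(n)$ by Lemma 3.1(a).
\end{proof}

By Lemma 3.1(b), the set in Theorem 1.2 is $\bigcap_n\mathcal B_f(n)$.
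This is a countable intersection of dense open subsets of a Baire space,
and the theorem follows.

\end{document}
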